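\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
{\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\x}{\underline{x}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Half-curves and the surgery formula for Welschinger invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e proved a formula comparing the Welschinger invariants of two
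real symplectic $4$-manifolds related by a surgery along a real
Lagrangian sphere. We give a geometric proof of his theorem in its full
generality. The two manifolds are real fibers of a Lefschetz fibration,
and the halves of the curves under enumeration form a covering of a
small circle around the critical value. The formula is read off from
half a turn and a full turn along this circle. No gluing theorem, relative
invariant or binomial identity is needed.
\end{abstract}
\maketitle
\tableofcontents

In this text a \emph{real symplectic manifold} $X_\R=(X,\omega_X,\tau_X)$
consists of a closed symplectic $4$-manifold and an involution with
$\tau_X^*\omega_X=-\omega_X$. We write $\R X$ for the fixed locus, and
call an almost complex structure \emph{$\tau_X$-compatible} if $\omega_X$
tames it and $\tau_X$ is antiholomorphic. Homology has integer
coefficients unless others are displayed. The superscripts in
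$H_2^{\tau_X}$ and $H_2^{-\tau_X}$ select the invariant and the
anti-invariant classes.

Holomorphic maps are taken up to reparametrization. Given a holomorphic
map $f$ from a closed connected Riemann surface $C$ of genus $g(C)$ to an
almost complex $4$-manifold, we put
\[
v(f)=c_1\cdot f_*[C]+g(C)-1 .
\]
A non-constant map is \emph{simple} if it is not a multiple cover.

\section{Introduction}

Let $S$ be a Lagrangian sphere in $X_\R$ that is preserved by $\tau_X$.
Near $S$, the manifold $X_\R$ looks like a real form of the affine
quadric $z_1^2+z_2^2+z_3^2=1$. Replacing the right hand side by $-1$
produces another real symplectic manifold $Y_\R$, with the same
underlying smooth manifold, called the \emph{surgery of $X_\R$ along
$S$}. The main result of \cite{Bru18} expresses Welschinger invariants of
$Y_\R$ through those of $X_\R$. It is restated as Theorem~\ref{thm:main}
below, and the purpose of this note is to give it a simpler proof.

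Its most familiar instance concerns rational curves. Let $L$ be a
component of $\R X$. Consider the real rational curves of class $d$ whose
real branch lies in $L$, and which pass through $s$ conjugate pairs of
points and $c_1(X)\cdot d-1-2s$ points of $L$. Counting them with the sign
given by the parity of the number of elliptic nodes in $L$
(resp.\ in $\R X$) yields the invariant $W_{X_\R,L,0}(d;s)$
(resp.\ $W_{X_\R,L,[\R X\setminus L]}(d;s)$).

\begin{thm}[{\cite[Theorem 1.1]{Bru18}}]\label{thm:intro}
Suppose that $L\cap S=\emptyset$ and $\chi(\R Y)=\chi(\R X)+2$. Then every
$d\in H_2^{-\tau_Y}(X)$ satisfies
\begin{align*}
W_{Y_\R,L,0}(d;s)&=W_{X_\R,L,0}(d;s)
 +2\sum_{k\ge1}W_{X_\R,L,0}(d-k[S];s),\\
W_{Y_\R,L,[\R Y\setminus L]}(d;s)&=W_{X_\R,L,[\R X\setminus L]}(d;s)
 +2\sum_{k\ge1}(-1)^k\,W_{X_\R,L,[\R X\setminus L]}(d-k[S];s).
\end{align*}
\end{thm}

Here is the idea of the proof. Each real curve under enumeration is the
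union of two halves, which are holomorphic curves with boundary on $L$.
To speak of such a half one needs the Lagrangian $L$, but no real
structure. Now $X_\R$ and $Y_\R$ are the fibers over $\epsilon$ and
$-\epsilon$ of a Lefschetz fibration with vanishing cycle $S$, and $L$ is
present in \emph{every} fiber, real or not. So we may carry the halves
around the singular fiber instead of through it. For small $\epsilon$
they form a finite covering of the circle $|t|=\epsilon$, on which the
Welschinger sign is locally constant. Half a turn matches the halves of
curves of class $d$ in $Y_\R$ with the halves of curves of all the classes
$d+k[S]$ in $X_\R$. A full turn exchanges $k$ and $-k$. Together, these
two facts give the formula.

\bigskip
\noindent{\bf Context and relation to other works.}
The proof in \cite{Bru18} starts from the real version, due to Brugall\'e
and Puignau \cite{BP15}, of the Abramovich--Bertram--Vakil formula
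\cite{AB01,Vak00}. One degenerates $X$ to the union of a quadric and a
manifold containing a $(-2)$-curve, classifies the limit curves, and uses
the symplectic sum formula to find how many real curves of each sign
emerge from each of them. The auxiliary counts relative to the
$(-2)$-curve are then eliminated by inverting a matrix of binomial
coefficients. The possibility of a more geometric argument is raised in
\cite[Remark 1.2]{Bru18}.

For del Pezzo surfaces the formula was found independently by Itenberg,
Kharlamov and Shustin \cite[Corollaries 4.2 and 4.3]{IKS15}. The
shortest derivation in the symplectic setting that we know of is
\cite[Theorem 2.1]{Bru20}, which adapts theirs. It treats rational curves
with Welschinger's original sign, and it allows $S$ to meet $L$, a case we
do not consider. It replaces the matrix inversion by a direct binomial
computation, but still rests on \cite[Theorem 2.5]{BP15}. The
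wall-crossing arguments of Finashin and Kharlamov \cite{FK21,FK22} and the
quadratic formula of Brugall\'e and Wickelgren \cite{BW25} also proceed by
deforming curves out of a degenerate fiber.

We keep from this approach only its first step, a dimension count on the
singular fiber (Lemmas~\ref{lem:generic} and~\ref{lem:central}; compare
\cite[Lemma 3.1]{Bru18}). We never need to know whether a curve in that
fiber deforms, or in how many ways. As a result the symplectic sum
formula, the multiplicities and their elimination all disappear. What
remains is Gromov compactness and the implicit function theorem at
immersed curves in smooth fibers. From \cite{Bru18} we take only
definitions.

Several ingredients are borrowed. The interpretation of Welschinger
invariants as counts of discs is due to Cho \cite{Cho08} and Solomon
\cite{Sol06}, and Welschinger \cite{Wel15} counts discs in dimension four
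without any involution. Lemma~\ref{lem:regular} is the automatic
regularity argument of Hofer, Lizan and Sikorav \cite{HLS97}, combined
with the parity condition that Shustin introduced in \cite{Shu15}. The
local model of Section~\ref{sec:surgery} is standard, see \cite{Sei03}.
What is new, to our knowledge, is to follow the halves through the
non-real fibers.

\bigskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:surgery} builds the fibration joining $X_\R$ to $Y_\R$.
In Section~\ref{sec:W} we recall the definition of the invariants, state
the general theorem, construct the covering, and conclude.

\section{Surgery along a real Lagrangian sphere}\label{sec:surgery}

\subsection{Real affine quadrics}
Write $z\cdot z'=\sum z_jz'_j$ on $\C^3$. The quadrics
$Q_t=\{z\cdot z=t\}$ carry the symplectic form $\frac12d\lambda$, where
$\lambda=\operatorname{Im}(\bar z\cdot dz)$. The set
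\[
S_t=\{z\in Q_t:\ |z|^2=|t|\}=\sqrt t\,S^2,\qquad S^2\subset\R^3,
\]
is a Lagrangian sphere if $t\neq0$, and is the origin if $t=0$. Let $A$ be
either $\operatorname{diag}(1,1,-1)$ or $-\mathrm{Id}$. The involution
$\sigma(z)=A\bar z$ sends $Q_t$ to $Q_{\bar t}$. It reverses the
orientation of $S_t$ when $t>0$, and preserves it when $t<0$.

\begin{lemma}\label{lem:model}
There are symplectomorphisms $\phi_t:Q_0\setminus\{0\}\to Q_t\setminus S_t$,
depending smoothly on $t\in\C$, with $\phi_0=\mathrm{id}$,
$\sigma\phi_t=\phi_{\bar t}\sigma$ and $|\phi_t(w)|^4=|w|^4+|t|^2$.
\end{lemma}

\begin{proof}
Set $\phi_t(w)=aw+b\bar w$, where $a>0$ and $b\in\C$ are determined by
$a^2-|b|^2=1$ and $2ab|w|^2=t$. As $w\cdot w=0$, the point $z=\phi_t(w)$
satisfies $z\cdot z=t$ and $|z|^2=(a^2+|b|^2)|w|^2$. This gives the last
identity. Hence $z$ determines $|w|$, then $a$ and $b$, and the inverse map
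is $z\mapsto az-b\bar z$. Equivariance is clear. Finally $w\cdot dw=0$ on
$Q_0$ and the argument of $b$ is constant for fixed $t$, so
$\phi_t^*\lambda=(a^2-|b|^2)\lambda=\lambda$.
\end{proof}

\begin{exa}\label{ex:line}
The line $\ell_t=\{z_1=iz_2,\ z_3=\sqrt t\}$ lies in $Q_t$. For $t\ne0$ it
meets $S_t$ once, transversely. Its only point that can be fixed by
$\sigma$ is $(0,0,\sqrt t)$. So $\ell_t$ misses $\R Q_t$ when $t>0$, and
meets it once, transversely, when $t<0$. Note that the two choices of
$\sqrt t$ give two deformations of $\ell_0$, which are exchanged when $t$
goes around $0$.
\end{exa}

\subsection{The Lefschetz fibration of a surgery}\label{sec:family}
Let $S\subset X_\R$ be a $\tau_X$-invariant Lagrangian sphere with
$\tau_{X*}[S]=-[S]$. Since $[S]^2=-2$, the involution $\tau_X|_S$ reverses
orientation, and so is conjugate to $A|_{S^2}$ for one of the two matrices
above. For small $\rho>0$ put
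\[
V_t=\{z\in Q_t:\ |z|^4\le\rho+|t|^2\}.
\]
The equivariant Weinstein theorem identifies $V_1$ with a neighborhood $V$
of $S$. Let $\Delta\subset\C$ be the closed unit disc. Glue
$(X\setminus S)\times\Delta$ to $\bigcup_{t\in\Delta}V_t\subset\C^3$ by
$(\phi_1(w),t)\sim\phi_t(w)$. The result is a compact $6$-manifold $\XX$
with a map to $\Delta$ whose only critical point is the origin $o$ of
$\C^3$. The involutions $\sigma$ and $(x,t)\mapsto(\tau_Xx,\bar t)$ fit
together into an involution $\tau$ of $\XX$. Each fiber $X_t$ has a
symplectic form $\omega_t$ (away from $o$), and
$X_t\setminus S_t=X\setminus S$ as symplectic manifolds. In particular any
subset of $X\setminus V$ may be regarded as a subset of every fiber.

The fibers over $t>0$ are real deformations of $X_1=X_\R$. Those over
$t<0$ are real deformations of $X_{-1}$, and $X_{-1}$ is the surgery
$Y_\R$. This agrees with \cite[Section 2.2]{Bru18}: the symplectic cuts of
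$X_1$ and $X_{-1}$ along $\partial V$ have the same outer piece, and their
inner pieces are a projective quadric with the real structures $\sigma$
and $-\sigma$. Over an arc in $\Delta\setminus\{0\}$, the family of pairs
$(X_t,S_t)$ has a trivialization which is the identity outside $V$. We
identify $Y$ with $X$ along the upper half circle. Then
$\tau_{Y*}[S]=[S]$, and $\chi(\R Y)=\chi(\R X)+2$.

Topologically $X_0=X/S$. Collapsing each $S_t$ to $o$ defines a continuous
equivariant map $\kappa:\XX\to X_0$, and the kernel of
$\kappa_*:H_2(X_t)\to H_2(X_0)$ is $\Z[S_t]$.

Let $Z$ be the resolution of $X_0$, obtained by replacing the cone $Q_0$
with the tautological line bundle over its conic of lines $E$. We have
$[E]^2=-2$ and $c_1(Z)\cdot[E]=0$, and $\tau$ lifts to $Z$. The
differential of the natural map $Z\to\XX$ is injective away from $E$, and
has kernel $TE$ along $E$. Therefore
\begin{equation}\label{eq:immersion}
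\text{an immersed curve in $Z$ that is transverse to $E$ is immersed in $\XX$.}
\end{equation}

\subsection{Almost complex structures}
Fix a $\tau$-invariant metric on $\XX$ that is Euclidean near $o$. Call
\emph{admissible} a smooth family $J=(J_t)_{t\in\Delta}$ of
$\omega_t$-tame almost complex structures on the fibers which is standard
near $o$, and for which $\tau:X_t\to X_{\bar t}$ is antiholomorphic. The
polar decomposition of $\omega_t$ provides one. We extend $J$ to $\XX$ by
lifting the complex structure of $\Delta$ to the orthogonal complement of
the fibers. Near $o$ this is the complex structure of $\C^3$, so the
extension is smooth. Convergence of admissible structures means
$C^\infty$ convergence on $\XX$, and a holomorphic curve in $X_0$ means a
$J$-holomorphic curve in $\XX$ with image in $X_0$. The structure $J_0$
lifts to $Z$. For real $t$, a small $\tau$-compatible perturbation of $J_t$
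supported away from $o$ extends by a cut-off to a small admissible
perturbation of $J$.

\section{Welschinger invariants}\label{sec:W}

\subsection{Preliminaries}
We need one transversality statement. It is of a standard kind (see
\cite[Chapter 3]{MS12}, and \cite{OZ09} for jets), and we include the
argument to show that the symmetry does no harm. A simple curve is called
\emph{real} if its image is $\tau$-invariant. Its domain then inherits an
antiholomorphic involution.

\begin{lemma}\label{lem:generic}
Let $\x\subset X\setminus V$ be finite and $\tau$-invariant. There is an
admissible $J$ such that every simple $J_0$-holomorphic curve $f:C\to Z$
not contained in $E$ satisfies
\[
\#f^{-1}(\x)\le v(f),
\]
and such that $f$ is an immersion transverse to $E$ whenever $f$ is real
and equality holds.
\end{lemma}

\begin{proof}
Start from any admissible $J$. We perturb $J_0$ equivariantly outside a
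closed ball $B$ around $o$ in which it is standard. Let $f$ be as in the
statement and let $P\subset C$ be finite. If $f$ is real, we take $P$ and
all the sections below to be invariant. By the maximum principle $f$
leaves $B$, so it has an injective point $z\notin P$ with $f(z)\notin B$.
We may require that $z\notin\R C$ if $f$ is real, and that
$\tau f(z)\notin f(C)$ otherwise. Equivariance then puts no constraint on
a variation $\dot J$ of $J_0$ near $f(z)$.

Consider the linearized operator
$(\xi,\dot J)\mapsto D_f\xi+\frac12\dot J\circ df\circ j$. Here $\xi$ is a
$W^{2,4}$ section of $f^*TZ$ whose $1$-jet vanishes on $P$, the variation
$\dot J$ is supported near $f(z)$ and $\tau f(z)$, and the target consists
of the $W^{1,4}$ forms vanishing on $P$. The range is closed. A
distribution in $(W^{1,4})^*$ annihilating it solves the adjoint equation
on $C\setminus P$ and vanishes near $z$. By unique continuation it is
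supported on $P$. Hence it is a combination of Dirac masses, and is zero
on the target. So the operator is onto, and evaluation of holomorphic
$1$-jets at marked points is a submersion on the universal moduli space.
By the Sard--Smale theorem, for generic $J_0$ all the conditions below cut
out manifolds of the expected dimension.

Non-real curves move in dimension $2v(f)$, and each point of $f^{-1}(\x)$
lowers it by $2$. Real curves move in dimension $v(f)$. A real point of
$f^{-1}(\x)$ lowers it by $1$, and a conjugate pair by $2$. A critical
point or a tangency with $E$ lowers it further, by at least $1$. The lemma
follows, since a manifold of negative dimension is empty.
\end{proof}

\subsection{Absolute Welschinger invariants}\label{sec:def}
We recall the setting of \cite[Section 3.2]{Bru18}. Let
$L=L_1\cup\dots\cup L_{g+1}$ be a union of $g+1$ components of $\R X$, and
let $F\in H_2^{\tau_X}(X\setminus L;\Z/2\Z)$. Let $d\in H_2^{-\tau_X}(X)$,
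and let $\underline r=(r_1,\dots,r_{g+1})$ and $s$ be non-negative
integers with
\[
n:=c_1(X)\cdot d+g-1=r_1+\dots+r_{g+1}+2s .
\]
One assumes that $n>0$ if $g=1$, and that
\begin{equation}\label{eq:parity}
r_i\equiv d\cdot[L_i]+1 \pmod 2\quad\text{for all $i$, if $g>0$.}
\end{equation}
The meaning of this condition is that a real immersed curve $f:C\to X$
satisfies
\begin{equation}\label{eq:w1}
f_*[C]\cdot[L_i]\equiv w_1(L_i)\cdot f_*[\R C]\pmod 2 .
\end{equation}
To see this, push $L_i$ off along $J\xi$, for a generic vector field $\xi$
on $L_i$. One intersection point remains for each tangency of $\xi$ with
$f(\R C)$, and the others come in pairs. The same computation applies to
any invariant cycle. It shows that $d\cdot[L_i]$ is the self-intersection
number denoted by $l_{L_i,d}^2$ in \cite{Bru18}, so that \eqref{eq:parity}
is the parity condition imposed there.

Let $\x$ consist of $r_i$ points on each $L_i$ and of $s$ pairs of
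non-real conjugate points. For a $\tau_X$-compatible $J$, let
$\CC(d,\x,L,J)$ be the set of real $J$-holomorphic curves $f:C\to X$ of
genus $g$ and class $d$ that pass through $\x$ and satisfy
$\emptyset\ne f(\R C)\subset L$. The invariants are defined using a generic
$J$, for which this is a finite set of simple immersions having only
transverse double points, none of them in $\x$. Every $L_i$ then contains a
component of $f(\R C)$, by \eqref{eq:parity} and \eqref{eq:w1} when $g>0$
and $r_i=0$. Thus $\R C$ has $g+1$ components, and it cuts $C$ into two
halves $C^\pm$, each a sphere with $g+1$ holes. Let $m(f)$ be the number of
elliptic nodes of $f$ in $L$, that is, of real nodes with conjugate
branches. Put
\[
W_{X_\R,L,F}(d;\underline r,s)
=\sum_{f\in\CC(d,\x,L,J)}(-1)^{m(f)+[f(C^+)]\cdot F}.
\]
The sign is the same for both halves. One says that \emph{Welschinger
invariants exist} for $(X_\R,L,F)$ if these sums are independent of $\x$
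and of the generic $J$, and are unchanged by deformations of $X_\R$. This
always holds for $g=0$ \cite{Wel05,Wel15,IKS17}. For $g>0$ it is a
hypothesis of the theorem, here as in \cite{Bru18}.

\begin{thm}[{\cite[Theorem 3.8]{Bru18}}]\label{thm:main}
Let $S$ be an oriented real Lagrangian sphere in $X_\R$ whose class is
$\tau_X$-anti-invariant, and let $Y_\R$ be the surgery along $S$. Let $L$
be a union of components of $\R X$ with $L\cap S=\emptyset$, and let
$F\in H_2^{\tau_Y}(X\setminus L;\Z/2\Z)$ satisfy $F\cdot[S]=0$. Assume
that Welschinger invariants exist for $(X_\R,L,F)$ and for $(Y_\R,L,F)$.
Then
\[
W_{Y_\R,L,F}(d;\underline r,s)
=W_{X_\R,L,F}(d;\underline r,s)
+2\sum_{k\ge1}W_{X_\R,L,F}(d-k[S];\underline r,s)
\]
for all $d\in H_2^{-\tau_Y}(X)$, $\underline r$ and $s$ for which the left
hand side is defined.
\end{thm}

Let us check that the right hand side makes sense. Since $d$ is
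$\tau_Y$-anti-invariant and $[S]$ is $\tau_Y$-invariant, we have
$d\cdot[S]=0$. The class $d+\tau_{X*}d$ is orthogonal to $[S]$ and killed
by $\kappa_*$, so it vanishes. Hence every class $d+k[S]$ is
$\tau_X$-anti-invariant. It has the same products as $d$ with $c_1(X)$ and
with each $[L_i]$.

\subsection{Half-curves}\label{sec:half}
Fix the data of Theorem~\ref{thm:main} and a configuration $\x$ disjoint
from $S$. As $F\cdot[S]=0$, the class $F$ is represented by a cycle in
$X\setminus(L\cup S)$, which we still call $F$. We choose $V$ disjoint
from $L$, $\x$ and $F$, so that these three sets lie in every fiber $X_t$.

Let $\Sigma$ be a sphere with $g+1$ holes, or a nodal degeneration of one.
Its double $\widehat\Sigma=\Sigma\cup\overline\Sigma$ is a connected nodal
curve of arithmetic genus $g$. (A boundary circle collapsed to a point
gives a node of the double.) The \emph{double} of a map
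$u:(\Sigma,\partial\Sigma)\to(X_t,L)$ is the continuous map
$\widehat u:\widehat\Sigma\to X_0$ equal to $\kappa u$ on $\Sigma$ and to
$\tau\kappa u$ on $\overline\Sigma$.

\begin{defi}
Let $J$ be admissible. A \emph{half-curve over $t\in\Delta$} is a stable
$J_t$-holomorphic map $u:(\Sigma,\partial\Sigma)\to(X_t,L)$ such that
\begin{enumerate}
\item[(H1)] $\widehat u$ represents the class $\kappa_*d$;
\item[(H2)] $\widehat u$ passes through $\x$;
\item[(H3)] $w_1(L_i)\cdot u_*[\partial\Sigma]\equiv r_i+1\pmod 2$ for all
$i$, if $g>0$.
\end{enumerate}
It is \emph{good} if $\Sigma$ is smooth, $u$ is an immersion into $\XX$,
and each point of $\x$ has exactly one preimage under $\widehat u$.
\end{defi}

For a good half-curve, $u^{-1}(\x)$ consists of $\sum r_i$ boundary points
and $s$ interior points. Along $\partial\Sigma$, the normal derivative of
$u$ is the image under $J_t$ of a non-zero vector tangent to $L$, so it is
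not tangent to $L$. Hence $\partial\Sigma$ has a collar $K$ in which only
boundary points are mapped to $L$. Using intersection numbers modulo $2$
in $X_t$, we define
\[
\sgn(u)=(-1)^{u(\Sigma\setminus K)\cdot L+u(\Sigma)\cdot F}.
\]
The same collar serves for all half-curves that are $C^1$-close to $u$.
Such half-curves are immersions, and they are injective on a fixed
neighborhood of each point of $u^{-1}(\x)$. Therefore
\begin{equation}\label{eq:open}
\text{a half-curve $C^1$-close to a good one is good, and has the same sign.}
\end{equation}

Next we compute two numerical invariants. The boundary
$\partial V\cong\R P^3$ is a rational homology sphere. So for $t\neq0$ we
can write $[u]=\beta+a[S_t]$, with $\beta\in H_2(X\setminus V,L;\Q)$ and
$a\in\Q$, and (H1) gives $\beta-\tau_*\beta=d$. Both $\omega_t$ and $c_1$
vanish on $[S_t]$. Hence $u$ has symplectic area $\frac12\omega_X(d)$ and
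Maslov index $c_1(X)\cdot d$. In the same way, since $c_1(Z)\cdot[E]=0$,
the class $c_1(Z)$ takes the value $c_1(X)\cdot d$ on any class of
$H_2(Z)$ projecting to $\kappa_*d$.

We use Gromov's compactness theorem in the following form \cite{IS00}. In
a compact manifold, let almost complex structures $J^\nu$ converge to $J$,
and let totally real submanifolds $T_\nu$ of half dimension converge to a
totally real submanifold $T$. Then a sequence of stable
$J^\nu$-holomorphic curves with boundary on $T_\nu$, of fixed topological
type and bounded area, has a subsequence converging to a stable
$J$-holomorphic curve with boundary on $T$. In suitable parametrizations
the convergence is uniform, and it is smooth if the limit domain is smooth.

We apply this in $\XX$, with $T_\nu=L\times((t_\nu+\R)\cap\Delta)$. Since
$\omega_t$ is the restriction of the standard form near $o$, the taming is
uniform in $t$, and the bound on symplectic area bounds the Riemannian
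area. Conditions (H1)--(H3) pass to uniform limits. Thus, for admissible
$J^\nu\to J$ and non-zero $t_\nu\to t$ with $|t|<1$,
\begin{equation}\label{eq:compact}
\text{half-curves for $(J^\nu,t_\nu)$ subconverge to a half-curve for $(J,t)$.}
\end{equation}

\begin{lemma}\label{lem:central}
If $J$ is as in Lemma~\ref{lem:generic}, every half-curve over $0$ is good.
\end{lemma}

\begin{proof}
Over $0$ the double $\widehat u$ is a stable holomorphic map. It is not
constant: this follows from stability if $g=0$, and if $g>0$ it meets every
$L_i$ by (H2) or (H3). Let $C_1,\dots,C_m$ be the normalizations of its
non-constant components. On each of them $\widehat u$ lifts to a map
$f_a:C_a\to Z$ whose image is not contained in $E$. Write $f_a$ as a
covering $C_a\to C_a'$ of degree $\delta_a$ followed by a simple curve
$f_a'$. The Riemann--Hurwitz formula gives $\delta_av(f'_a)\le v(f_a)$,
with equality only for an unramified covering. By (H2) and
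Lemma~\ref{lem:generic},
\begin{align*}
n&\le\sum_a\#(f_a')^{-1}(\x)\le\sum_av(f_a')\le\sum_a\delta_av(f_a')\\
 &\le\sum_av(f_a)=c_1(X)\cdot d+\sum_ag(C_a)-m\le n+1-m .
\end{align*}
So $m=1$ and equality holds throughout. In particular $C_1$ carries the
whole genus. Any other components would form trees of constant spheres,
which stability forbids. Hence $\widehat\Sigma=C_1$ is smooth.

The equalities also show that $C_1\to C_1'$ is unramified and that
$(\delta_1-1)n=0$. So $\delta_1=1$ if $g=0$ or $n>0$. In the remaining
case $g\ge2$ and all the $r_i$ vanish. By (H3), the real part of $C_1'$
then has a component mapped into each $L_i$. Harnack's inequality gives
$g(C'_1)\ge g$, and $g-1=\delta_1(g(C'_1)-1)$ forces $\delta_1=1$ again.

Thus $f_1$ is simple and real, and $\#f_1^{-1}(\x)=n=v(f_1)$. Each point
of $\x$ therefore has a single preimage. By Lemma~\ref{lem:generic} and
\eqref{eq:immersion}, the map $u$ is an immersion into $\XX$.
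\end{proof}

\begin{lemma}\label{lem:regular}
Let $J$ be admissible and let $u$ be a good half-curve over $t\neq0$. For
each $t'$ near $t$ there is exactly one half-curve over $t'$ near $u$, and
it depends continuously on $t'$.
\end{lemma}

\begin{proof}
Trivialize the family near $t$ by the identity outside $V$, so that only
the almost complex structure varies. Let $N$ be the normal bundle of $u$,
with boundary condition $N_\R=u^*TL/T\partial\Sigma$. Curves near $u$ are
the graphs of small sections of $(N,N_\R)$ solving an equation whose
linearization is a real linear Cauchy--Riemann operator
\cite{HLS97,Wen10}. Condition (H2) means that the section vanishes on
$u^{-1}(\x)$. Since $\chi(\Sigma)=1-g$, the Maslov index of $(N,N_\R)$ is
\[
\mu=c_1(X)\cdot d-2\chi(\Sigma)=n+g-1 .
\]
On sections vanishing on $u^{-1}(\x)$, the operator therefore has index
$\chi(\Sigma)+\mu-n=0$.

Suppose that $\xi\ne0$ is in its kernel. By the similarity principle the
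zeros of $\xi$ are isolated and of positive order, and their orders add up
to $\mu$ when interior zeros are counted twice. The prescribed zeros
contribute at least $n$. If $g=0$, this already exceeds $\mu$. If $g>0$,
the total order of the zeros on the part of $\partial\Sigma$ mapped to
$L_i$ is at least $r_i$. Its parity is given by $w_1(N_\R)$, and by (H3)
it is that of $r_i+1$. The sum of the orders is then at least
$n+g+1>\mu$. So the kernel is zero, the operator is invertible, and the
implicit function theorem applies.
\end{proof}

\begin{prop}\label{prop:covering}
There exist a small $\epsilon>0$ and an admissible $J$, with $J_\epsilon$
and $J_{-\epsilon}$ generic in the sense of Section~\ref{sec:def}, such
that all half-curves over the circle $|t|=\epsilon$ are good. They form a
finite covering $\HH$ of this circle, on which $\sgn$ is locally constant.
\end{prop}

\begin{proof}
Let $J^\infty$ be given by Lemma~\ref{lem:generic}. Choose positive
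$\epsilon_\nu\to0$, and admissible $J^\nu\to J^\infty$ such that
$J^\nu_{\pm\epsilon_\nu}$ are generic. Suppose that for infinitely many
$\nu$ some half-curve for $J^\nu$ over $|t|=\epsilon_\nu$ is not good. By
\eqref{eq:compact} these half-curves subconverge to a half-curve over $0$,
which is good by Lemma~\ref{lem:central}. The convergence is then smooth,
contradicting \eqref{eq:open}.

So we may take $(\epsilon,J)=(\epsilon_\nu,J^\nu)$ with $\nu$ large. The
space $\HH$ is compact by \eqref{eq:compact}, and its projection to the
circle is a local homeomorphism by Lemma~\ref{lem:regular}. Hence it is a
finite covering. The last assertion is \eqref{eq:open}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:intro}}

\subsubsection{Proof of Theorem \ref{thm:main}}
Let $\HH_t$ be the fiber of $\HH$ over $t$, and omit $L,F,\underline r,s$
from the notation for the invariants.

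For $t=\pm\epsilon$, a half-curve $u$ and its mirror image $\tau u$ form a
real curve $f$ in $X_t$. By (H1) its class is $d+k[S]$ for some $k\in\Z$,
and $f\in\CC(d+k[S],\x,L,J_t)$. Conversely, the two halves of a curve in
one of these sets are half-curves, since (H3) follows from
\eqref{eq:parity} and \eqref{eq:w1}. They are distinct because the curve is
simple. The interior points of a half that are mapped to $L$ are
transverse intersections with $L$, and they correspond bijectively to the
elliptic nodes in $L$. So $\sgn(u)$ is the Welschinger sign of $f$.

The class of a real curve is anti-invariant. Over $-\epsilon$ the class
$[S]$ is invariant, which forces $k=0$. Over $\epsilon$ every $k$ is
allowed. Hence
\[
\sum_{u\in\HH_{-\epsilon}}\sgn(u)=2\,W_{Y_\R}(d),
\qquad
\sum_{u\in\HH_{\epsilon}}\sgn(u)=2\sum_{k\in\Z}W_{X_\R}(d+k[S]).
\]

\emph{Half a turn.} Lifting the upper half circle to $\HH$ gives a
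sign-preserving bijection $\HH_\epsilon\to\HH_{-\epsilon}$. Therefore
\begin{equation}\label{eq:half}
W_{Y_\R}(d)=\sum_{k\in\Z}W_{X_\R}(d+k[S]).
\end{equation}

\emph{A full turn.} Let $u\in\HH_\epsilon$ be a half of a curve of class
$d+k[S]$. As $[S]$ is $\tau_X$-anti-invariant, the two halves have the
same intersection number with $S$. Their sum is $(d+k[S])\cdot[S]=-2k$, so
\begin{equation}\label{eq:k}
u\cdot S=-k .
\end{equation}
Orient $S_t=\sqrt t\,S^2$ by a continuous choice of $\sqrt t$. The integer
$u\cdot S_t$ is then constant along any path in $\HH$. After a full turn
$\sqrt t$ has changed sign, and the antipodal map reverses the orientation
of $S^2$. So the monodromy of $\HH$ is a sign-preserving permutation of
$\HH_\epsilon$ that changes $k$ into $-k$. Therefore
\begin{equation}\label{eq:full}
W_{X_\R}(d+k[S])=W_{X_\R}(d-k[S]).
\end{equation}
The theorem follows from \eqref{eq:half} and \eqref{eq:full}.\qed

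\subsubsection{Proof of Theorem \ref{thm:intro}}
The assumption on Euler characteristics says that $[S]$ is
$\tau_X$-anti-invariant, since otherwise the roles of $X_\R$ and $Y_\R$ in
Section~\ref{sec:family} would be reversed. The first identity is
Theorem~\ref{thm:main} with $g=0$ and $F=0$.

For the second, take $F=[\R Y\setminus L]$. It is orthogonal to $[S]$,
because $\R Y$ either meets $S$ transversely in two points or has $S$ as a
component. The surfaces $\R X$ and $\R Y$ coincide outside $V$, so their
sum is a cycle modulo $2$ in $V$, of class $0$ or $[S]$. For small $|t|$
the boundary of the disc $\ell_t\cap V_t$ stays away from the real locus,
as it does for $t=0$. By Example~\ref{ex:line}, this disc has odd
intersection with the cycle, whose class is thus $[S]$. Hence
$F=[\R X\setminus L]+[S]$, and \eqref{eq:k} gives
\[
W_{X_\R,L,F}(d-k[S];s)=(-1)^k\,W_{X_\R,L,[\R X\setminus L]}(d-k[S];s).
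\]
Theorem~\ref{thm:main} now gives the second identity.\qed

\begin{rem}
No cancellation takes place in the proof of \eqref{eq:half}. For the
structures $J_{\pm\epsilon}$, the number of positive curves of class $d$
in $Y_\R$ equals the total number of positive curves of the classes
$d+k[S]$ in $X_\R$, and likewise for negative curves. This holds whether or
not Welschinger invariants exist.
\end{rem}

\end{document}
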